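\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\PP{\mathcal{P}}

\title[Equivariant Steenrod algebra]{The $G$-equivariant Steenrod algebra is not generated in bounded weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer in the negative, at every prime $p$, the question of Bhattacharya, Waugh, Zeng and Zou whether power operations of bounded weight generate the $RO(G)$-graded mod $p$ Steenrod algebra of every finite group $G$. For odd $p$, they generate if and only if $p$ does not divide $|G|$. For $p=2$, they fail to generate for every $2$-group which is not elementary abelian.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Serre \cite{serre} and Cartan \cite{cartan} proved that the operations which Steenrod extracted from the $p$-th power of a cohomology class generate all stable operations in mod $p$ cohomology. For a finite group $G$, the corresponding algebra is
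$$A_G^\star=[H,\Sigma^\star H]^G,\qquad H=H\underline{\Z/p},$$
where $\underline{\Z/p}$ is the constant Mackey functor and $\star$ ranges over $RO(G)$. For $G=\Z/2$ and $p=2$, the work of Hu and Kriz \cite{hk} and of Voevodsky \cite{voev} shows that Serre's theorem persists: lifts of the Steenrod squares generate $A_G^\star$ over the coefficient ring.

For general $G$, Bhattacharya, Waugh, Zeng and Zou \cite{bwzz} associated an element of $A_G^\star$ with each {\em Eulerian sequence of weight $N$}. This is a sequence of homology classes of the equivariant classifying space $B_G\Sigma_N$, related by cap product with an Euler class. The operation is the slant product of the total $N$-th power with these classes. They conjectured that the operations of all the weights $p^i$ together generate $A_G^\star$. As a stronger form of the conjecture, they asked the following \cite[Section 1]{bwzz}:
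\begin{quote}
Is there an $n$ such that, for every finite group $G$, the operations of weights $p,p^2,\dots,p^n$ generate $A_G^\star$ over the coefficient ring?
\end{quote}
If such an $n$ exists for a given group $G$, we say that $A_G^\star$ is {\em generated in bounded weight}. In the cases recalled above, $n=1$ suffices.

\vspace{3mm}
In this paper, we show that the answer is negative at every prime, and for odd primes we decide the question for each group separately. The results, recorded in Theorem \ref{tfinal}, are as follows.
\begin{itemize}
\item For $p$ odd, $A_G^\star$ is generated in bounded weight if and only if $p$ does not divide $|G|$.
\item For $p=2$, $A_G^\star$ is not generated in bounded weight if $G$ is a $2$-group which is not elementary abelian, or if the Sylow $2$-subgroups of $G$ are generalized quaternion or cyclic of order at least $4$.
\end{itemize}
The negative statements hold in a stronger form. One may take as generators {\em all} homogeneous operations whose underlying non-equivariant operation has length at most $n$, including all those whose underlying operation is $0$, and still obtain a proper subring. In particular, no choice of lifts of the classical generators gives an analogue of the theorem of Serre and Cartan for these groups. At $p=2$, our classification is not complete: it leaves out, for example, the elementary abelian groups of rank at least $2$. The conjecture of \cite{bwzz} is not used.

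\vspace{3mm}
The closest earlier results concern cyclic groups. Caruso \cite{caruso} showed that only the identity and the Bockstein lift to $\Z/p$-equivariant operations of integral degree. Pan \cite{pan} determined the $\Z$-graded part of $A_G^\star$, as a ring, for cyclic $p$-groups. That ring is a square-zero extension of a two-dimensional algebra even for $G=\Z/2$, so it does not detect generation in the $RO(G)$-graded sense. For $p$ odd, Sankar and Wilson \cite{sw} and Hu, Kriz, Somberg and Zou \cite{hksz} computed the $\Z/p$-equivariant dual Steenrod algebra, which is not flat over the coefficients. Georgakopoulos \cite{geo} found a similar failure of flatness in the cohomology of $B_{\Z/4}\Sigma_2$.

Our starting point is an idea of \cite{hksz}. The non-free summands of the $\Z/p$-equivariant dual Steenrod algebra are built from a two-cell spectrum $T$ which occurs in the equivariant lens space, and $T$ is a retract of $T\wedge T$ (\cite[Proposition 4]{hksz}; after smashing with $H$, this is also noted in \cite{sw}). The class dual to the bottom cell of $T$ lifts to equivariant cohomology only at the price of lowering the fixed point dimension of its degree. A product of $k$ such lifts pays this price $k$ times. The retraction shows that on $T^{\wedge k}$, it need only be paid once. We turn this discrepancy into an obstruction to generation. We also follow \cite{hksz} in working with lens spaces, and in identifying classes by their images in Borel cohomology.

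\vspace{3mm}
We measure the price by the homomorphism
\begin{equation}\label{edelta}
\delta(\alpha)=p\dim\alpha^C-\dim\alpha,\qquad \alpha\in RO(G),
\end{equation}
where $C\subseteq G$ is a subgroup of order $p$. After the preliminaries of Section \ref{prelim}, we construct in Section \ref{slens} a stable operation from each cohomology class of a product of equivariant lens spaces. In Section \ref{sborel}, we find a substitute for the retraction which works for all groups: for $p$ odd, a product of $k$ one-dimensional Borel classes lifts to Bredon cohomology with a loss at $C$ which is independent of $k$ (Proposition \ref{plift}). This produces operations with large $\delta$. For $p=2$, we use integration along a real projective space instead. In Section \ref{sbound}, we restrict to $\Z/p$ or $\Z/4$ and prove that products of operations of bounded length cannot reach these values of $\delta$. Section \ref{ssteen} combines the two estimates.

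\section{Preliminaries}\label{prelim}

All cohomology has coefficients in $\Z/p$ or $\underline{\Z/p}$. We use \cite{lms} for the foundations of equivariant stable homotopy theory. We write $|\alpha|$ for the real dimension of a virtual representation, and $\rho_G$ for the real regular representation. The classical Steenrod algebra is denoted by $A^*$, the reduced powers by $\PP^j$, and the Bockstein by $Q_0$. An operation $\theta\in A_G^\alpha$ has an {\em underlying operation} $\overline{\theta}\in A^{|\alpha|}$. When a subgroup $C$ of order $p$ has been chosen, we put $\delta(\theta)=\delta(\alpha)$ as in \eqref{edelta}. Note that
$$\delta(\rho_G)=0,\qquad \delta(1)=p-1.$$

\begin{proposition}\label{pconn}
Let $Y$ be a bounded below $G$-spectrum whose geometric fixed points $\Phi^KY$ are $n$-connective for all $K\subseteq G$. Then $H^i_G(Y)=0$ for $i<n$, and restriction identifies $H^n_G(Y)$ with the $G$-invariants of the non-equivariant group $H^n(Y)$.
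\end{proposition}

\begin{proof}
By isotropy separation and induction on the subgroup, $Y$ is $n$-connective. This gives the first statement, and shows that $H^n_G(Y)$ is the group of maps of Mackey functors $\underline{\pi}_nY\to\underline{\Z/p}$. Now $\underline{\Z/p}$ is the fixed point functor of a trivial module, and forming fixed point functors is right adjoint to evaluation on the free orbit.
\end{proof}

For a virtual $G$-vector bundle $\eta$ on a $G$-space $X$, we write $H_G^\eta(X)$ for $H^0_G$ of the Thom spectrum $X^{-\eta}$. These groups have cup products, and an actual bundle has an Euler class $e(\eta)\in H_G^\eta(X)$. For a closed $G$-manifold $F$, equivariant Atiyah duality gives an integration map $H_G^{\eta+TF}(F\times X)\to H_G^\eta(X)$.

\begin{proposition}\label{pthom}
Let $\eta$ be a virtual $G$-bundle of dimension $0$ on a $G$-CW complex $X$, complex if $p$ is odd. Suppose that $|\eta_x^K|\geq0$ for all $K\subseteq G$ and $x\in X^K$. Then the non-equivariant Thom class of $\eta$ lifts to $H_G^{-\eta}(X)$.
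\end{proposition}

\begin{proof}
The Thom class is $G$-invariant, and Proposition \ref{pconn} applies to $X^\eta$ with $n=0$.
\end{proof}

If $\alpha$ is orientable mod $p$, the Thom isomorphism identifies $H_G^\alpha(EG\times X)$ with the Borel cohomology group $H^{|\alpha|}(X_{hG})$. We refer to the image of a class of $H^\alpha_G(X)$ in this group as its {\em Borel image}. For $C=\Z/p$, the calculation of the coefficients (see \cite[Proposition 1]{hksz} for $p$ odd and \cite{hk} for $p=2$) shows that
\begin{equation}\label{ecoeff}
H_C^\alpha(*)\to H^{|\alpha|}(BC)\ \text{ is }\
\begin{cases}
\text{an isomorphism}&\text{if $|\alpha^C|\leq0\leq|\alpha|$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\vspace{3mm}
We next recall some facts from Milnor \cite{milnor}. Put $\K=\C$, $d=2$ for $p$ odd, and $\K=\R$, $d=1$ for $p=2$. Let $\xi_i$ be the polynomial generators of the dual of $A^*$, of degree $d(p^i-1)$, with $\xi_0=1$ and
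\begin{equation}\label{ecoprod}
\psi(\xi_n)=\sum_i\xi_{n-i}^{p^i}\otimes\xi_i.
\end{equation}
If $x_1,\dots,x_r$ are the generators of $H^*((\K P^\infty)^r)$ and $\phi\in A^*$, then
\begin{equation}\label{emilnor}
\phi\Big(\prod_i x_i^{p^{s_i}}\Big)=\sum_{t_i\geq s_i}
\Big\langle\phi,\prod_i\xi_{t_i-s_i}^{p^{s_i}}\Big\rangle\prod_ix_i^{p^{t_i}}.
\end{equation}
By a {\em $\xi$-monomial} we mean a monomial $\xi^R=\xi_1^{r_1}\xi_2^{r_2}\cdots$. We say that $\phi$ has {\em length $\leq n$} if it vanishes on each $\xi$-monomial involving some $\xi_j$ with $j>n$. A homogeneous equivariant operation has length $\leq n$ if its underlying operation does.

\begin{proposition}\label{plength}
The operation of an Eulerian sequence of weight $N\leq p^n$ has length $\leq n$. So does multiplication by a homogeneous element of the coefficient ring.
\end{proposition}

\begin{proof}
In the second case, the underlying operation is a scalar. In the first case, the underlying operation $\phi$ is given, on classes of suitable arbitrarily large degrees, by the slant product of the total $N$-th power with a homology class of $B\Sigma_N$. Apply this to a suspension of $x_1\cdots x_r$. The total power is multiplicative up to sign, and the total power of $x_i$ lies in $H^{dN}(B\Sigma_N\times\K P^\infty)$. Hence $\phi(x_1\cdots x_r)$ has degree at most $N$ in each variable, and the claim follows from \eqref{emilnor}.
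\end{proof}

For a sequence $R=(r_1,r_2,\dots)$, let $\nu(R)=\nu(\xi^R)$ be the sum of the least non-negative residues of the $r_i$ modulo $p$.

\begin{proposition}\label{pnu}
\begin{enumerate}
\item[(i)] If a tensor product $M_1\otimes\dots\otimes M_m$ of $\xi$-monomials occurs in the iterated coproduct of a $\xi$-monomial $M$, then $\sum\nu(M_i)\leq\nu(M)$.
\item[(ii)] Let $p$ be odd. If $\PP^J=\PP^{j_1}\cdots\PP^{j_k}$ occurs in the expansion of $\phi\in A^*$ in the admissible basis, then $\langle\phi,M\rangle\neq0$ for some $\xi$-monomial $M$ with $\nu(M)\leq\nu(J)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $\nu$ is subadditive on products, and is unchanged by multiplication by $p$-th powers. Each term of \eqref{ecoprod} has total value $1$, and $M$ is a $p$-th power times $\nu(M)$ generators. This proves (i).

For (ii), we may work in $A^*/(Q_0)$, which is dual to $\Z/p[\xi_1,\xi_2,\dots]$. Let $F^j$ be the annihilator of the monomials with $\nu<j$. By (i), $F^iF^j\subseteq F^{i+j}$. Since $\PP^j$ is dual to $\xi_1^j$, we get $\PP^J\in F^{\nu(J)}$. The bijection $r_i=j_i-pj_{i+1}$ between admissible sequences and $\xi$-monomials preserves both degree and $\nu$. By counting dimensions, the admissible $\PP^{J'}$ with $\nu(J')\geq j$ form a basis of $F^j$. Therefore $\phi\notin F^{\nu(J)+1}$.
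\end{proof}

Finally, let $P$ be a Sylow $p$-subgroup of $G$, and let $\alpha\in RO(G)$ be orientable mod $p$. Then $G$ acts trivially on the non-equivariant group $[H,\Sigma^\alpha H]$. For $\theta\in A_P^\alpha$, the double coset formula therefore gives
\begin{equation}\label{etransfer}
\overline{\operatorname{tr}_P^G\theta}=[G:P]\,\overline{\theta}.
\end{equation}
It thus suffices to construct operations for $P$, provided that their degrees come from such elements of $RO(G)$.

\section{Operations from equivariant lens spaces}\label{slens}

Let $P$ be a non-trivial $p$-group of order $q$. Let $\mu\subset\K$ be the group of $p$-th roots of unity, and $L$ its standard representation on $\K$. Put $R=\K[P]$, so that $R=d\rho_P$ as a real representation. We consider the lens space
$$\Lambda=S(R\otimes_\K L)/\mu,$$
which is a closed $P$-manifold. Non-equivariantly, $H^*(\Lambda)$ is $\Z/2[z]/(z^q)$ for $p=2$. For $p$ odd, it has the basis $x^i$, $zx^i$, $0\leq i<q$. Here $z$ is the one-dimensional class of the $\mu$-covering and $x$ is the Chern class of the associated line bundle, so both extend to $H^*(\Lambda_{hP})$. Let $e_i\in H_i(\Lambda)$, $0\leq i<dq$, be the dual basis.

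For $p=2$, put $D^j=Sq^j$. For $p$ odd, put $D^j=Q_0^\epsilon\PP^i$ if $j=2i(p-1)+\epsilon$ with $\epsilon\in\{0,1\}$, and $D^j=0$ for all other $j$.

\begin{proposition}\label{ptheta}
For each $s\geq0$, there is a map of $P$-spectra
$$\Theta_s:H\to\Sigma^{sR+1}H\wedge\Lambda_+$$
whose underlying map takes a cohomology class $v$ to
$$\sum_{0\leq i<dq}c_i\,D^{dsq+i+1}(v)\otimes e_i$$
for some units $c_i\in\Z/p$.
\end{proposition}

\begin{proof}
By the equivariant Dold--Thom theorem \cite{ds}, for a based $P$-CW complex $Y$ the spectrum $H\wedge Y$ has $V$-th space $\Z/p[S^V\wedge Y]$, the reduced free topological $\Z/p$-module. Let $V$ run through the multiples of $\rho_P$. Let $\mu$ permute the factors of $V^p$ cyclically, and write $V^p=V\oplus V'$, where the first summand is the diagonal. Then $\mu$ acts freely on $S(V')$, and $S^{V'}/S^0=\Sigma S(V')_+$. Consider
\begin{equation}\label{epower}
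\begin{split}
\Z/p[S^V]&\to\Z/p[S^V\wedge S^{V'}]^\mu\to\Z/p[S^V\wedge\Sigma S(V')_+]^\mu\\
&\cong\Z/p[S^V\wedge\Sigma(S(V')/\mu)_+].
\end{split}
\end{equation}
The first map is $v\mapsto v^{\otimes p}$, and the isomorphism is inverse to summation over orbits. These maps commute with the structure maps as $V$ grows. They define a map of $P$-spectra
\begin{equation}\label{ebound}
H\to\Sigma H\wedge B_+,\qquad B=\bigcup_VS(V')/\mu.
\end{equation}
The space $B$ is the infinite equivariant lens space, and its underlying space is $B\mu$.

We identify the underlying map of \eqref{ebound}. Forget the action of $P$, and let $v\in\widetilde{H}^{|V|}(Z)$ for a based space $Z$. The first map in \eqref{epower} takes $v$ to an element of
$$\widetilde{H}_\mu^{|V|+V'}(Z)=\bigoplus_j\widetilde{H}^{|V|+j}(Z)\otimes\widetilde{H}^\mu_j(S^{V'}),$$
whose Borel image is Steenrod's total cyclic power of $v$. For $1\leq j\leq|V'|$, both maps
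$$H^{|V'|-j}(B\mu)\leftarrow\widetilde{H}_j^\mu(S^{V'})\to H_{j-1}(S(V')/\mu)$$
are isomorphisms. For the first, this is \eqref{ecoeff}. The second is injective because $\widetilde{H}_j^\mu(S^0)=0$, and its target is one-dimensional. Hence the coefficient in \eqref{ebound} of a generator of $H_{j-1}(B\mu)$ is the component of the total power which raises degree by $j$. By \cite[Chapter VII]{se}, this is a unit multiple of $D^j$.

It remains to construct a map of $H$-modules
\begin{equation}\label{etrunc}
H\wedge B_+\to\Sigma^{sR}H\wedge\Lambda_+
\end{equation}
which non-equivariantly induces isomorphisms $H_{dsq+i}(B)\to H_i(\Lambda)$ for $0\leq i<dq$. By Atiyah duality, a map \eqref{etrunc} is a class in $H_P^{sR+T\Lambda}(B\times\Lambda)$. Let $L_1$, $L_2$ be the $\K$-line bundles associated with the $\mu$-coverings of $B$, $\Lambda$, and put $L_3=L_1\otimes L_2^{-1}$. The tautological section splits $R\otimes L_2$ as $\K\oplus E$. We then have
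$$T\Lambda\oplus\R=R\otimes L_2,\qquad R\otimes L_1=L_3\oplus(E\otimes L_3).$$
The formula $t\mapsto\sum_{\zeta\in\mu}[t\zeta]$, $0\leq t\leq\infty$, defines a $\mu$-fixed loop in $\Z/p[S^L]$. It represents a generator of $H_\mu^{L-1}(*)$, whose Borel image is non-zero by \eqref{ecoeff}. Applied fiberwise to $L_3$, it gives a class $\kappa\in H_P^{L_3-1}(B\times\Lambda)$. Form
$$e(R\otimes L_1)^s\cdot e(E\otimes L_3)\cdot\kappa\in H_P^{(s+1)R\otimes L_1-1}(B\times\Lambda).$$
Since $R$ is free over every subgroup of $P$, each fiber of the virtual bundle $(s+1)R\otimes L_1-sR-R\otimes L_2$ is $0$ as a representation of its stabilizer. Multiplying by the Thom class of Proposition \ref{pthom}, we obtain a class of degree $sR+T\Lambda$. Its underlying class is, up to a unit,
$$x_1^{sq}(z_1-z_2)\sum_{i+j=q-1}x_1^ix_2^j\quad(p\text{ odd}),\qquad
z_1^{sq}\sum_{i+j=q-1}z_1^iz_2^j\quad(p=2),$$
where the subscripts $1,2$ refer to $B$, $\Lambda$. Every basis element of $H^*(\Lambda)$ occurs with a non-zero coefficient, which is the required property.
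\end{proof}

Choose $s_1,\dots,s_k\geq0$, with sum $s$. Applying first $\Theta_{s_k}$, then $\Theta_{s_{k-1}}$, and so on, we obtain a map
$$H\to\Sigma^{sR+k}H\wedge(\Lambda^k)_+,$$
where the $i$-th factor $\Lambda$ is the one contributed by $\Theta_{s_i}$. Pairing with a class $w\in H_P^\alpha(\Lambda^k)$ gives an operation
\begin{equation}\label{eop}
\theta(w)\in A_P^{sR+k+\alpha}.
\end{equation}

\begin{proposition}\label{punder}
\begin{enumerate}
\item[(i)] Let $p$ be odd. Suppose that $w$ has underlying class $\prod z_ix_i^{m_i}$ with $m_i<q$, and that $s_iq+m_i+1=j_i(p-1)$ for integers $j_i$. If $s_k$ is large and each $s_i$ is large compared with $s_{i+1}$, then $\PP^{j_1}\cdots\PP^{j_k}$ occurs in the admissible expansion of $\overline{\theta(w)}$.
\item[(ii)] Let $p=2$. If $w$ has underlying class $\prod z_i^{q-2}$, then $\overline{\theta(w)}=Sq^{j_1}\cdots Sq^{j_k}$, where $j_i=s_iq+q-1$.
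\end{enumerate}
\end{proposition}

\begin{proof}
We work non-equivariantly, and regard $H_*(\Lambda)$ as the cohomology of the dual of $\Lambda_+$. The operations $D^j$ occurring in $\Theta_{s_i}$ are applied to a class in $A^*\otimes H_*(\Lambda)^{\otimes(k-i)}$. The Cartan formula distributes each of them between $A^*$ and the factors numbered $i+1,\dots,k$. An operation of positive degree lowers the homological degree of a factor to which it is applied.

In (i), we seek the coefficient of $e_{2m_1+1}\otimes\dots\otimes e_{2m_k+1}$. It is a linear combination of products $D^{a_1}\cdots D^{a_k}$ in which $a_i$ differs from $2j_i(p-1)$ by at most $2kq$. By the assumption on the $s_i$, all non-zero products of this kind are admissible. There is exactly one term in which no operation of positive degree is applied to a factor $H_*(\Lambda)$, and it is a unit multiple of $\PP^{j_1}\cdots\PP^{j_k}$. In any other term, let $l$ be the largest index of a factor to which such an operation is applied. Then $\Theta_{s_l}$ must have contributed a class $e_i$ with $i>2m_l+1$. By the maximality of $l$, the accompanying operation was applied entirely to $A^*$. Thus $a_l>2j_l(p-1)$, and this term cannot cancel the first one.

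In (ii), the class $z^{q-2}\in\Z/2[z]/(z^q)$ is annihilated by all operations of positive degree. Hence only the first term contributes.
\end{proof}

\section{Lifting from Borel cohomology}\label{sborel}

We now construct the classes $w$. In the following statement, the condition at subgroups of order $p$ does not depend on $k$.

\begin{proposition}\label{plift}
Let $p$ be odd, $P$ a $p$-group, and $X$ a $P$-CW complex. Let $z_1,\dots,z_k\in H^1(X_{hP})$, $k\geq2$, and $v\in H^{2m}(X_{hP})$. Let $\gamma$ be a virtual complex representation of $P$ with $|\gamma|=2m$, such that for $K\subseteq P$,
$$|\gamma^K|\leq-4\ \text{ if $|K|=p$},\qquad|\gamma^K|\leq-k-2\ \text{ if $|K|>p$}.$$
Then $z_1\cdots z_kv$ is the Borel image of a class in $H_P^{k+\gamma}(X)$.
\end{proposition}

\begin{proof}
Put $\alpha=k+\gamma$. Let $\mathcal{F}$ be the family of subgroups of order at most $p$. The geometric fixed points of $\widetilde{E\mathcal{F}}\wedge S^{-\alpha}\wedge X_+$ vanish at subgroups in $\mathcal{F}$, and are $2$-connective at the others. By Proposition \ref{pconn}, $H_P^\alpha(X)\cong H_P^\alpha(E\mathcal{F}\times X)$. We may therefore assume that all isotropy groups of $X$ have order at most $p$.

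Let $Z$ be the $(k-2)$-skeleton of $X$. We claim that
\begin{equation}\label{evanish}
z_1\cdots z_k=0\in H^k(Z_{hP}).
\end{equation}
Let $Z'\subseteq Z$ be the subcomplex of points with non-trivial isotropy. Since
$$H^k(Z_{hP},Z'_{hP})=H^k(Z/P,Z'/P)=0,$$
it suffices to prove the vanishing on $Z'_{hP}$. The space $Z'$ is the disjoint union of the $Z^K$ with $|K|=p$, and $N(K)/K$ acts freely on $Z^K$. Hence each component of $Z'_{hP}$ fibers with fiber $BK$ over a complex of dimension at most $k-2$. On this component, the classes pulled back from the base have codimension at most $1$ in $H^1$. Since $p$ is odd, the product of one-dimensional classes is alternating. It follows that $z_1\cdots z_k$ is a multiple of a product of $k-1$ classes pulled back from the base. Such a product is $0$, which proves \eqref{evanish}.

Thus $z_1\cdots z_kv$ comes from a class in $H^0_P(EP_+\wedge S^{-\alpha}\wedge X/Z)$. The obstruction to lifting that class to $H^0_P(S^{-\alpha}\wedge X/Z)$ lies in
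$$H^1_P(\widetilde{EP}\wedge S^{-\alpha}\wedge X/Z).$$
The geometric fixed points of this spectrum vanish unless $|K|=p$. In that case they are $3$-connective, because $X/Z$ has cells only in dimensions $\geq k-1$ and $|\alpha^K|\leq k-4$. The obstruction group is $0$ by Proposition \ref{pconn}.
\end{proof}

From now on, $P$ is a Sylow $p$-subgroup of $G$, and $g=|G|$.

\begin{proposition}\label{poddexist}
Let $p$ be odd, and let $C\subseteq G$ have order $p$. Let $r\geq1$ and $N=r(p-1)g$. Then there are a homogeneous $\theta\in A_G^\star$ and a $\xi$-monomial $M$ such that
$$\langle\overline{\theta},M\rangle\neq0,\qquad\nu(M)\leq N,\qquad\delta(\theta)=2N-2(p-1)g.$$
\end{proposition}

\begin{proof}
Put $k=2N$. Let $m_i=p-2$ for $i\leq N$, and $m_i=p-1$ for $N<i\leq k$. The sum of the $m_i$ is $m=(2p-3)N$. Define
$$\gamma=2(2p-3)r\,(p\rho_G-g)+2(\rho_G-g).$$
Then $|\gamma|=2m$. If $|K|=p$, then $|\gamma^K|=-2g(p-1)/p\leq-4$. If $|K|\geq p^2$, then
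$$|\gamma^K|\leq-\frac{2m}{p}-4\leq-k-4,$$
since $2p-3\geq p$. Proposition \ref{plift} gives a class $w\in H_P^{k+\gamma}(\Lambda^k)$ with underlying class $\prod z_ix_i^{m_i}$.

Choose $s_1,\dots,s_k$ as large as Proposition \ref{punder}(i) requires, with $s_i\equiv-(m_i+1)$ modulo $p-1$. Since $q\equiv1$ modulo $p-1$, the numbers $j_i=(s_iq+m_i+1)/(p-1)$ are integers. Modulo $p$, they are $1$ for $i\leq N$ and $0$ for $i>N$. Thus $\nu(J)=N$.

The sum $s$ of the $s_i$ is congruent to $-N$, hence to $0$, modulo $p-1$. After increasing $s_1$ by a multiple of $p-1$, we may assume that $[G:P]$ divides $s$. The degree of the operation \eqref{eop} is then the restriction of the orientable element
$$\alpha=\frac{2s}{[G:P]}\rho_G+2k+\gamma\in RO(G),$$
and
$$\delta(\alpha)=2k(p-1)-2m-2(p-1)g=2N-2(p-1)g.$$
Take $\theta=\operatorname{tr}_P^G\theta(w)$. The monomial $M$ exists by \eqref{etransfer} and Propositions \ref{punder}(i) and \ref{pnu}(ii).
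\end{proof}

\vspace{3mm}
For $p=2$, products of one-dimensional classes are not alternating, and we need another construction. It applies to groups satisfying the following condition.
\begin{itemize}
\item[$(*)$] There are an element of order $4$ in $G$, with square $\iota$, and a non-zero real representation $W$ of $P$, such that every element of $P$ which is conjugate to $\iota$ in $G$ acts on $W$ by $-1$.
\end{itemize}

\begin{proposition}\label{ptwoexist}
Let $p=2$, let $G$ satisfy $(*)$, and put $C=\langle\iota\rangle$. For each positive multiple $k$ of $g$, there are a homogeneous $\theta\in A_G^\star$ and a $\xi$-monomial $M$ such that
$$\langle\overline{\theta},\,\xi_1\cdots\xi_k\cdot\xi_k^2\cdot M^4\rangle\neq0,\qquad\delta(\theta)=k-g|W|.$$
\end{proposition}

\begin{proof}
Let $F$ be the real projective space of $W$, with tautological line bundle $\lambda$, and put $h=|W|$. Let $L_i$ be the line bundle of the double covering of the $i$-th factor of $\Lambda^k$. On $F\times\Lambda^k$, consider the bundle
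$$\eta=(h-1)\lambda\oplus\bigoplus_{i=1}^k\Big(\frac{q}{2}-1\Big)\big(L_i\oplus L_i\otimes\lambda\big).$$
If $t=w_1(\lambda)$, its underlying Euler class is $t^{h-1}\prod(z_i^2+tz_i)^{q/2-1}$. The integral of this class along $F$ is $\prod z_i^{q-2}$.

By Artin's induction theorem, there is a virtual permutation representation $\omega$ of $G$ whose character is $0$ on the identity and on the conjugates of $\iota$, and is a negative constant elsewhere. Put
$$\alpha=\frac{k(q-2)}{g}\rho_G+h(\rho_G-g)+b\omega.$$
The virtual bundle $\eta-TF-\alpha$ has dimension $0$. We check that it satisfies the hypothesis of Proposition \ref{pthom} over $P$ when $b$ is large.

Suppose first that $K\subseteq P$ is generated by a conjugate of $\iota$. The generator acts by $-1$ on each fiber of $\lambda$. Hence $|\eta_x^K|\geq k(q-2)/2$ at every $K$-fixed point $x$, whereas
$$|\alpha^K|+|T_xF^K|\leq\frac{k(q-2)}{2}-\frac{hg}{2}+h-1\leq\frac{k(q-2)}{2}.$$
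Any other non-trivial $K\subseteq P$ contains a non-identity element which is not conjugate to $\iota$, since a product of two conjugates of $\iota$ in $P$ acts trivially on $W$. So $|\omega^K|<0$, and the required inequality holds for large $b$.

Multiplying $e(\eta)$ by the resulting Thom class and integrating along $F$, we get a class $w\in H_P^\alpha(\Lambda^k)$ with underlying class $\prod z_i^{q-2}$. Choose the $s_i$ so that their sum is divisible by $[G:P]$ and the sequence $j_i=s_iq+q-1$ is admissible. Then $\theta=\operatorname{tr}_P^G\theta(w)$ has $\delta(\theta)=k-gh$. By \eqref{etransfer} and Proposition \ref{punder}(ii), $\overline{\theta}=Sq^{j_1}\cdots Sq^{j_k}$. This pairs to $1$ with $\xi^R$, where $r_i=j_i-2j_{i+1}$ and $j_{k+1}=0$ \cite{milnor}. As $4$ divides $q$, we have $r_i\equiv1$ for $i<k$ and $r_k\equiv3$ modulo $4$.
\end{proof}

\section{Restrictions to $\Z/p$ and $\Z/4$}\label{sbound}

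We first let $p$ be odd and $C=\Z/p$. Let $\beta$ be a faithful one-dimensional complex representation of $C$. Let $\epsilon:S^{\beta-2}\to S^0$ be the desuspension of the orbit map $S^\beta\to S^\beta/C\cong S^2$. Its cofiber is the spectrum $T$ of the Introduction. The Hurewicz image of $\epsilon$ is non-zero, since $\widetilde{H}^2_C(S^\beta)=\widetilde{H}^2(S^\beta/C)$.

We use the following result of Sankar and Wilson \cite[Theorem A and Sections 3, 4]{sw}, reduced modulo $p$. There are classes
$$t_i\in\pi^C_{2p^{i-1}\rho_C-\beta}(H\wedge H),\qquad Nt_i\in\pi^C_{(2p^i-2)\rho_C}(H\wedge H),\qquad i\geq1,$$
whose underlying classes are unit multiples of $\xi_i$ and $\xi_i^p$, and
\begin{equation}\label{esw}
\epsilon\cdot t_i=0.
\end{equation}
(The class $t_i$ is the homology suspension of a generator of the homology of equivariant $\C P^\infty$, of underlying dimension $2p^i$, and $Nt_i$ is its norm.)

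\begin{proposition}\label{poddbound}
Let $p$ be odd, and let $M$ be a $\xi$-monomial.
\begin{enumerate}
\item[(i)] Let $\theta\in A_C^\alpha$ satisfy $\langle\overline{\theta},M\rangle\neq0$. Then $\delta(\theta)\leq0$ if $\nu(M)=0$, and $\delta(\theta)\leq2\nu(M)-2p$ if $\nu(M)>0$.
\item[(ii)] If moreover $\theta$ is a product of homogeneous operations of length $\leq n$, where $n\geq1$, then $\delta(\theta)\leq2(1-1/n)\nu(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $M=\prod\xi_i^{a_i+pb_i}$ with $0\leq a_i<p$, and let $\gamma$ be the degree of $t=\prod t_i^{a_i}(Nt_i)^{b_i}$. Then $\delta(\gamma)=2\nu(M)$. The Kronecker product $\langle\theta,t\rangle\in H_C^{\alpha-\gamma}(*)$ has non-zero underlying class. Hence $|\alpha-\gamma|=0$, and \eqref{ecoeff} gives $|(\alpha-\gamma)^C|\leq0$. The non-trivial irreducible real representations of $C$ have dimension $2$, so $|(\alpha-\gamma)^C|=-2l$ for an integer $l\geq0$. Therefore
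$$\delta(\theta)=2\nu(M)-2pl.$$
If $l=0$, then $\langle\theta,t\rangle$ is invertible, by \eqref{ecoeff} applied to $\gamma-\alpha$ and to $0$. If $\nu(M)>0$, however, it is annihilated by $\epsilon$, by \eqref{esw}. So $l\geq1$ in that case, which proves (i).

For (ii), let $\theta=\theta_1\cdots\theta_m$. Some term $M_1\otimes\dots\otimes M_m$ of the iterated coproduct of $M$ has $\langle\overline{\theta}_i,M_i\rangle\neq0$ for all $i$. Each $M_i$ involves only $\xi_1,\dots,\xi_n$, so $\nu(M_i)\leq n(p-1)$. By (i), we get $\delta(\theta_i)\leq2(1-1/n)\nu(M_i)$. Now sum over $i$ and use Proposition \ref{pnu}(i).
\end{proof}

\noindent
{\bf Remark:} The retraction of \cite{hksz} shows that (i) is sharp. By \cite[Theorem A]{sw}, $t_1\cdots t_k$ is the bottom class of a summand of $H\wedge H$ which is a suspension of $H\wedge T^{\wedge k}$. Retract it onto $H\wedge T$, and extend the generator of $H_C^{\beta-2}(*)$ over $T$. This gives an operation which is non-zero on $\xi_1\cdots\xi_k$ and has $\delta=2k-2p$.

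\vspace{3mm}
For the rest of this section, let $p=2$, and let $C$ be the subgroup of order $2$ of $\Z/4$. Here the loss comes from the fact that the one-dimensional class of $H^*(BC)$ does not extend to $B\Z/4$. The Bockstein suffers no loss, and to keep track of it, we let the operations act on a module.

Consider the monomials $m=\prod z_i^{2^{s_i}}$ in $H^*((\R P^\infty)^r)=\Z/2[z_1,\dots,z_r]$, where $r$ is arbitrary. We call them {\em additive}, and call $s_i$ the {\em level} of the $i$-th variable. By \eqref{emilnor}, their span is an $A^*$-module on which no operation lowers a level. Let $f(m)$ and $e(m)$ be the numbers of variables of level $0$ and of level $1$, respectively. For $\phi\in A^*$ and $j\geq0$, let $\phi^{(j)}$ be the component of $\phi$ on this module which lowers $f$ by exactly $j$.

The element $Q_0m$ is the sum of all monomials obtained by moving one variable from level $0$ to level $1$. Define $\partial m$ to be the sum of all monomials obtained by moving one variable from level $1$ to level $0$.

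\begin{proposition}\label{psymbol}
Let $\theta\in A_{\Z/4}^\alpha$, and put $\phi=\overline{\theta}$, $\delta=\delta(\theta)$.
\begin{enumerate}
\item[(i)] We have $\phi^{(j)}=0$ for $j<\delta$, and $\langle\phi,M\rangle=0$ whenever $\nu(M)<\delta$.
\item[(ii)] If $\delta\geq0$ and $e(m)+f(m)$ is even, then $\phi^{(\delta)}\partial m=\partial\phi^{(\delta)}m$.
\item[(iii)] Let $I\subset\{2,3,\dots\}$ be non-empty, $\varepsilon\in\{0,1\}$, and $|I|+\varepsilon=\delta$. Then $\phi$ vanishes on $\xi_1^\varepsilon\cdot\prod_{i\in I}\xi_i\cdot M^4$ for every $\xi$-monomial $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
We describe a degree in $RO(C)$ by the pair formed by its dimension and its fixed point dimension. Let $(a,c)$ be the restriction of $\alpha$, so that $\delta=2c-a$. The number $a-c$ is even, since $\alpha$ comes from $\Z/4$.

By Hu and Kriz \cite{hk}, $H\wedge B_C(\Z/2)_+$ is a wedge of suspensions of $H$. The dual cohomology classes have degrees $(2j+\varepsilon,j)$, where $j\geq0$ and $\varepsilon\in\{0,1\}$, and their Borel images are $z^\varepsilon(z^2+uz)^j$. Here $u$ generates $H^1(BC)$. Let $X=(B_C(\Z/2))^r$, so that
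$$H^*(X_{hC})=\Z/2[u,z_1,\dots,z_r].$$
Let $\mathfrak{a}$ be the ideal generated by the elements $y_i=z_i^2+uz_i$, and let $\mathfrak{a}^j$ be the unit ideal for $j\leq0$. By the K\"unneth isomorphism and \eqref{ecoeff}, the Borel images of the classes of degree $(a',c')$ on $X$ are exactly the elements of $\mathfrak{a}^{c'}$ of degree $a'$.

Define the {\em order} of a monomial $\prod z_i^{n_i}$ to be $\sum\lfloor n_i/2\rfloor$. A monomial $m$ of degree $a'$ and order $c'$ has a lift $\widetilde{m}\in\mathfrak{a}^{c'}$, obtained by replacing each factor $z_i^2$ by $y_i$. Applying $\theta$ and setting $u=0$, we see that $\phi$ raises order by at least $c$. An additive monomial has order $(a'-f(m))/2$, so $\phi$ lowers $f$ by at least $\delta$. Every $\xi$-monomial $M$ arises in \eqref{emilnor} by moving $\nu(M)$ variables from level $0$ and some further variables from level $1$. This proves (i).

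For (ii), we describe the action of $\theta$ on Borel cohomology (compare \cite{greenlees}). After smashing with $E\Z/4_+$, the spectrum $H$ agrees with the non-equivariant Eilenberg--Mac\,Lane spectrum with trivial action. By the Thom and K\"unneth isomorphisms, the Borel image of $\theta$ lies in $H^*(B\Z/4)\otimes A^*$. The image of $H^*(B\Z/4)$ in $H^*(BC)$ is $\Z/2[u^2]$, so on restriction to $C$ we obtain a sum $\sum u^{2i}\phi_i$ with $\phi_0=\phi$. On a Borel class $v$ of degree $(a',c')$, it acts by
\begin{equation}\label{eborelact}
v\mapsto\sum_iu^{2i}\,\tau^{-1}\phi_i(\tau v),\qquad Sq(\tau)=(1+u)^{c'-a'}\tau,
\end{equation}
where $\tau$ is the Thom class accounting for the degree. The derivation $\partial_u=\partial/\partial u$ of $\Z/2[u,z_1,\dots,z_r]$ commutes with the total square, since $\partial_u(u+u^2)=1$. If $a'-c'$ is even, it therefore commutes with \eqref{eborelact}. For the lift of an additive monomial $m$, we have $a'-c'\equiv e(m)+f(m)$ modulo $2$. Under the hypothesis of (ii), we conclude that
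\begin{equation}\label{ecommute}
\partial_u\theta(\widetilde{m})=\theta(\partial_u\widetilde{m}),
\end{equation}
where $\partial_u\widetilde{m}$ is given the degree $(a'-1,c'-1)$.

For $v\in\mathfrak{a}^j$, let $[v]_j$ be the part of $v|_{u=0}$ of order exactly $j$. Expand $v$ in the basis of monomials in $u$, $y_i$, $z_i$ which are square-free in the $z_i$, and use $\partial_uy_i=z_i$. This shows that $\partial_uv\in\mathfrak{a}^{j-1}$, and that $[\partial_uv]_{j-1}=\partial[v]_j$ whenever $[v]_j$ is a sum of additive monomials. Applying $[\,\cdot\,]_{c'+c-1}$ to \eqref{ecommute} gives (ii).

For (iii), we may assume that the monomial $M'=\xi_1^\varepsilon\prod_{i\in I}\xi_i\cdot M^4$ has degree $a$. Then
$$a-c=\frac{a-\delta}{2}=\sum_{i\in I}(2^{i-1}-1)+2\deg M,$$
so $|I|$ is even. By \eqref{emilnor}, $\langle\phi,M'\rangle$ is the coefficient of $m_1$ in $\phi(m_0)$ for additive monomials $m_0$, $m_1$ of the following form. For each $i\in I$, one variable moves from level $0$ to level $i$. Some further variables move up from level $2$. If $\varepsilon=1$, one more variable moves from level $0$ to level $1$, and we add one variable which stays at level $0$.

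Fix $j\in I$, and let $m$ be obtained from $m_0$ by placing at level $1$ the variable which is to move from level $0$ to level $j$. Then $\partial m=m_0$, and $e(m)+f(m)=|I|+2\varepsilon$ is even. By (ii), $\langle\phi,M'\rangle$ is the coefficient of $m_1$ in $\partial\phi^{(\delta)}m$. If $\varepsilon=0$, this is $0$ because $f(m_1)=0$. If $\varepsilon=1$, then $m_1$ has exactly one variable of level $0$, and the coefficient equals
$$\Big\langle\phi,\ \xi_1^2\,\xi_{j-1}^2\prod_{i\in I\setminus\{j\}}\xi_i\cdot M^4\Big\rangle.$$
This vanishes by (i).
\end{proof}

\begin{proposition}\label{ptwobound}
Let $\theta\in A_{\Z/4}^\star$ be a product of homogeneous operations of length $\leq n$. Suppose that $\delta(\theta)=k-\ell$ with $\ell\geq0$, and that $\overline{\theta}$ is non-zero on a monomial $\xi_1\cdots\xi_k\cdot\xi_k^2\cdot M^4$. Then
$$k\leq3n+(2n^2+6n+1)\ell.$$
\end{proposition}

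\begin{proof}
Let $U_j$ be the span of the additive monomials with $e\leq j$. Define an increasing filtration by
$$Y_{2j+1}=U_{j-1}+Q_0U_j,\qquad Y_{2j+2}=U_j+Q_0U_j.$$
Then $Y_t=0$ for $t\leq0$, and $U_j\subseteq Y_{2j+2}\subseteq U_{j+1}$. For any $\phi\in A^*$, the component $\phi^{(h)}$ raises $e$ by at most $h$. Hence
\begin{equation}\label{erise}
\phi^{(h)}Y_t\subseteq Y_{t+2h+3}.
\end{equation}
Now let $\phi$ underlie a $\Z/4$-equivariant operation of degree $\alpha$, with $\delta=\delta(\alpha)\geq0$. We claim that
\begin{equation}\label{efall}
\phi^{(\delta)}Y_t\subseteq Y_t\ \text{ if $\delta=0$},\qquad
\phi^{(\delta)}Y_t\subseteq Y_{t-1}\ \text{ if $\delta\geq1$}.
\end{equation}
By Proposition \ref{psymbol}(i), in a non-zero term of $\phi^{(\delta)}m$ the $\delta$ variables which leave level $0$ arrive at distinct levels. In particular, at most one of them arrives at level $1$. It follows from \eqref{emilnor} that
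$$\phi^{(\delta)}=\phi'+Q_0\phi''.$$
Here $\phi'$ consists of the terms in which no variable moves from level $0$ to level $1$. The operator $\phi''$ moves $\delta-1$ variables from level $0$, none of them to level $1$, with coefficients as in \eqref{emilnor} for the functional $\langle\phi,\xi_1\cdot-\rangle$. It is $0$ if $\delta=0$.

Neither $\phi'$ nor $\phi''$ raises $e$. A term which preserves $e$ moves no variable of level $1$. By Proposition \ref{psymbol}(iii), such terms vanish in $\phi'$ if $\delta\geq1$, and in $\phi''$ if $\delta\geq2$. Thus
$$\phi^{(\delta)}U_j\subseteq
\begin{cases}
U_j&\text{if $\delta=0$,}\\
U_{j-1}+Q_0U_j&\text{if $\delta=1$,}\\
U_{j-1}+Q_0U_{j-1}&\text{if $\delta\geq2$.}
\end{cases}$$
The Bockstein is an equivariant operation of degree $1$, and $\delta(1)=1$. So the same inclusions apply to $\phi^{(\delta)}Q_0=(\phi Q_0)^{(\delta+1)}$, with $\delta+1$ in place of $\delta$. Together, they give \eqref{efall}.

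Write $\theta=\theta_1\cdots\theta_r$, and put $\phi_i=\overline{\theta}_i$, $\delta_i=\delta(\theta_i)$. Each $\phi_i$ is non-zero on some monomial in $\xi_1,\dots,\xi_n$, so $\delta_i\leq n$ by Proposition \ref{psymbol}(i). By the hypothesis and \eqref{emilnor}, there is an additive monomial $m$ with $f(m)=k$, $e(m)=1$ and $\overline{\theta}^{(k)}m\neq0$. Hence
\begin{equation}\label{enonzero}
\phi_1^{(h_1)}\cdots\phi_r^{(h_r)}m\neq0
\end{equation}
for some $h_i\geq\max(\delta_i,0)$ with $\sum h_i=k$. Since $\sum(h_i-\delta_i)=\ell$, at most $\ell$ indices have $h_i>\delta_i$, and the sum of the $h_i$ over these indices is at most $(n+1)\ell$. By \eqref{erise}, the corresponding factors raise the filtration by at most $(2n+5)\ell$ in total.

Let $b$ be the number of indices with $h_i=\delta_i\geq1$. As $m\in Y_4$, \eqref{efall} and \eqref{enonzero} imply $b\leq3+(2n+5)\ell$. Finally, $k\leq nb+(n+1)\ell$, which gives the stated bound.
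\end{proof}

\section{Generators of the $G$-equivariant Steenrod algebra}\label{ssteen}

For $n\geq1$, let $A_G^\star\langle n\rangle$ be the subring of $A_G^\star$ generated by all homogeneous operations of length $\leq n$. By Proposition \ref{plength}, it contains the coefficient ring and the operations of all Eulerian sequences of weight at most $p^n$.

\begin{theorem}\label{tfinal}
Let $G$ be a finite group.
\begin{enumerate}
\item[(i)] If $p$ is odd and divides $|G|$, then $A_G^\star\langle n\rangle\neq A_G^\star$ for all $n$.
\item[(ii)] If $p=2$ and $G$ satisfies $(*)$, then $A_G^\star\langle n\rangle\neq A_G^\star$ for all $n$. Condition $(*)$ holds for every $2$-group which is not elementary abelian, and for every group whose Sylow $2$-subgroups are generalized quaternion or cyclic of order at least $4$.
\item[(iii)] If $p$ does not divide $|G|$, then the operations of weight $p$ generate $A_G^\star$ over the coefficient ring.
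\end{enumerate}
In particular, the question of Bhattacharya, Waugh, Zeng and Zou has a negative answer at every prime. For $p$ odd, $A_G^\star$ is generated in bounded weight if and only if $p$ does not divide $|G|$.
\end{theorem}

\begin{proof}
Suppose that a homogeneous $\theta\in A_G^\star\langle n\rangle$ has $\langle\overline{\theta},M\rangle\neq0$. Then the same holds for some product of homogeneous operations of length $\leq n$ which has the same degree as $\theta$. Restriction to a subgroup containing $C$ preserves products, underlying operations and $\delta$. Hence the estimates of Propositions \ref{poddbound}(ii) and \ref{ptwobound} apply to $\theta$.

For (i), take the operation of Proposition \ref{poddexist} with $r=n+1$. If it belonged to $A_G^\star\langle n\rangle$, we would have
$$2N-2(p-1)g\leq2(1-1/n)N.$$
This says that $N\leq n(p-1)g$, contrary to the choice of $r$.

For (ii), put $\ell=g|W|$, and take the operation of Proposition \ref{ptwoexist} with $k>3n+(2n^2+6n+1)\ell$. By Proposition \ref{ptwobound}, applied to a cyclic subgroup of order $4$ containing $\iota$, it does not lie in $A_G^\star\langle n\rangle$.

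We verify $(*)$ in the cases listed. In each of them, $P$ has an element of order $4$. Let $\iota$ be its square. Since $P$ is nilpotent, $\iota$ does not belong to the normal subgroup $[\iota,P]$, so its image in $P/[\iota,P]$ is a central involution. Let $W$ be the $(-1)$-eigenspace of this involution in the real regular representation of $P/[\iota,P]$. All $P$-conjugates of $\iota$ act on $W$ by $-1$. These are all the $G$-conjugates of $\iota$ in $P$, because either $G=P$ or $P$ has only one involution.

For (iii), restriction and transfer identify equivariant homology and cohomology with the $G$-invariants of the corresponding non-equivariant groups. If $\alpha$ is not orientable mod $p$, this gives $A_G^\alpha=0$. Otherwise, the coefficient ring has a unit of degree $\alpha-|\alpha|$, which identifies $A_G^\alpha$ with $A_G^{|\alpha|}=A^{|\alpha|}$. The classical generators of $A^*$ come from non-equivariant Eulerian sequences of weight $p$ \cite{bwzz}. The group $G$ acts trivially on the underlying homology of $B_G\Sigma_p$, so these sequences lift to equivariant ones, after reindexing by multiples of the regular representation.
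\end{proof}

\noindent
{\bf Comment:} Some hypothesis is needed at $p=2$, since $A_{\Z/2}^\star$ is generated in weight $2$. Condition $(*)$ fails when the Sylow $2$-subgroups are elementary abelian. It also fails when $G$ contains a Klein four-group and has a single conjugacy class of involutions, as does the alternating group on six letters. We do not know which of the groups not satisfying $(*)$ have a Steenrod algebra generated in bounded weight. The first undecided $2$-group is $\Z/2\times\Z/2$.

\begin{thebibliography}{99}

\bibitem{bwzz} P. Bhattacharya, A. Waugh, M. Zeng, F. Zou: Equivariant Steenrod operations, arXiv:2511.09816.

\bibitem{cartan} H. Cartan: Sur l'it\'eration des op\'erations de Steenrod, {\em Comment. Math. Helv.} 29 (1955), 40--58.

\bibitem{caruso} J. L. Caruso: Operations in equivariant $\Z/p$-cohomology, {\em Math. Proc. Cambridge Philos. Soc.} 126 (1999), 521--541.

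\bibitem{ds} P. F. dos Santos: A note on the equivariant Dold--Thom theorem, {\em J. Pure Appl. Algebra} 183 (2003), 299--312.

\bibitem{geo} N. Georgakopoulos: The $RO(C_4)$ cohomology of the infinite real projective space, arXiv:2104.11407.

\bibitem{greenlees} J. P. C. Greenlees: Stable maps into free $G$-spaces, {\em Trans. Amer. Math. Soc.} 310 (1988), 199--215.

\bibitem{hk} P. Hu, I. Kriz: Real-oriented homotopy theory and an analogue of the Adams--Novikov spectral sequence, {\em Topology} 40 (2001), 317--399.

\bibitem{hksz} P. Hu, I. Kriz, P. Somberg, F. Zou: The $\Z/p$-equivariant dual Steenrod algebra for an odd prime $p$, arXiv:2205.13427.

\bibitem{lms} L. G. Lewis, J. P. May, M. Steinberger: {\em Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem{milnor} J. Milnor: The Steenrod algebra and its dual, {\em Ann. of Math.} 67 (1958), 150--171.

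\bibitem{pan} K. Pan: Constant spectral Mackey functors and the equivariant Steenrod algebra, arXiv:2610.05654.

\bibitem{sw} K. Sankar, D. Wilson: On the $C_p$-equivariant dual Steenrod algebra, {\em Proc. Amer. Math. Soc.} 150 (2022), 3635--3647.

\bibitem{serre} J.-P. Serre: Cohomologie modulo $2$ des complexes d'Eilenberg--MacLane, {\em Comment. Math. Helv.} 27 (1953), 198--232.

\bibitem{se} N. E. Steenrod, D. B. A. Epstein: {\em Cohomology operations}, Ann. of Math. Studies 50, Princeton University Press, 1962.

\bibitem{voev} V. Voevodsky: Reduced power operations in motivic cohomology, {\em Publ. Math. Inst. Hautes \'Etudes Sci.} 98 (2003), 1--57.

\end{thebibliography}

\end{document}
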